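\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dt}{\operatorname{dimtot}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Dctf}{D_{\mathrm{ctf}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hens}[2]{#1\langle #2\rangle}

\begin{document}

\title{A short proof of the continuity of local epsilon factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takeuchi proved that, in a family of isolated singularities over a noetherian normal scheme $S$ of characteristic $p$, the local epsilon factors of the vanishing cycles come from one character of $\pi_1(S)$. We give a short proof in the same generality. Vanishing topoi and their constructibility theorem are replaced by a single excision triangle. The reduction to tame ramification is replaced by an elementary statement about all abelian characters of a punctured disc.
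\end{abstract}

\section{Introduction}\label{intro}

Let $Y$ be a smooth curve over a noetherian scheme $S$, let $Z\subset Y$ be a closed subscheme finite over $S$, and let $j\colon U\to Y$ be its complement. Let $\Lambda$ be a finite local commutative ring whose residue characteristic $\ell$ is invertible on $S$, and let $\cF$ be a local system of finite free $\Lambda$-modules on $U$. For $S$ excellent, $Y$ separated and $Z$ flat, Deligne and Laumon \cite[Th\'eor\`eme 2.1.1]{semic} characterize the universal local acyclicity of $j_!\cF$ numerically: the total dimensions $\dt=\rk+\mathrm{Sw}$ of $\cF$, summed over a geometric fiber of $Z$, must be locally constant on $S$. Takeuchi \cite{T} discovered that this acyclicity also controls a finer invariant, the local epsilon factor. Our aim is to give a short proof of his result.

From now on, all schemes are over $\F_p$, and a non-trivial character $\psi\colon\F_p\to\Lambda^\times$ is fixed. For a henselian trait $T$ with finite residue field, $\varepsilon_0(T,-,\omega)\in\Lambda^\times$ is Yasuda's torsion version \cite{Y1} of the Langlands--Deligne constant \cite{Del}. The statement for curves reads as follows.

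\begin{thm}[{\cite[Theorem 1.2]{T}}]\label{curve}
Suppose that $S$ is connected, normal and of finite type over $\F_p$, and that $Y\to S$ is universally locally acyclic relatively to $j_!\cF$. Let $\omega\in\Gamma(Y,\Omega^1_{Y/S})$ be Zariski-locally the differential of an \'etale morphism to $\A^1_S$. Then there is a unique character $\rho\colon\pi_1^{ab}(S)\to\Lambda^\times$ such that, for all closed points $s\in S$,
\[
\rho(\Frob_s)=\prod_{z\in Z_s}(-1)^{[k(z):k(s)]\dt_z(\cF|_{U_s})}\,\varepsilon_0(Y_{s,(z)},\cF,\omega).
\]
\end{thm}

The main theorem concerns a \emph{family of isolated singularities} over $S$. By this we mean morphisms
\begin{equation}\label{family}
Z\hookrightarrow X\xrightarrow{\ f\ }Y\xrightarrow{\ t\ }\A^1_S
\end{equation}
of $S$-schemes of finite type and a complex $K\in\Dctf(X,\Lambda)$, such that
\begin{enumerate}
\item $t$ is \'etale, and $Z$ is a closed subscheme of $X$ finite over $S$;
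\item $X\to S$ is universally locally acyclic relatively to $K$;
\item $f$ is universally locally acyclic relatively to $K$ outside $Z$.
\end{enumerate}
Let $\xi\colon\Spec k\to S$ be a \emph{perfect point}, that is, a point with values in a perfect field. For $z\in Z_\xi$, let $Y_{\xi,(z)}$ be the unramified extension with residue field $k(z)$ of the henselization of $Y_\xi$ at $f(z)$. The vanishing cycles $\Phi_z=R\Phi_{f_\xi}(K)_z$ form a complex on the generic point of $Y_{\xi,(z)}$. Put $n_z=\dt\Phi_z$.

\begin{thm}[{\cite[Theorem 1.3]{T}}]\label{mainintro}
Suppose that $S$ is connected, normal and of finite type over $\F_p$. Then there is a unique character $\rho_t\colon\pi_1^{ab}(S)\to\Lambda^\times$ such that, for all closed points $s\in S$,
\[
\rho_t(\Frob_s)=\prod_{z\in Z_s}(-1)^{[k(z):k(s)]n_z}\,\varepsilon_0(Y_{s,(z)},\Phi_z,dt).
\]
\end{thm}

We prove the general form \cite[Theorem 4.8.2]{T}, in which $S$ is any connected normal noetherian scheme and $\rho_t$ is computed at every perfect point (Theorem \ref{main}). The analogue for total dimensions is due to Saito \cite[Proposition 2.16]{Sai}. The theorem underlies the construction of epsilon cycles \cite{T2} and the Milnor formula for epsilon factors \cite{T3}. We know of no earlier proof other than that of \cite{T}.

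Here is an outline. We keep Takeuchi's starting point, which comes from Laumon's stationary phase method: the nearby cycles of $K\otimes\cL_\psi(f/u)$ at $u=0$ form a family of local Fourier transforms. As in \cite{T}, Laumon's formula for one trait is taken as known, and it serves as the definition of the epsilon factor when the residue field is infinite (Section \ref{LEF}). The two main steps are done differently.

The first step is to see that this family is a local system compatible with base change. In \cite{T} the family lives on an oriented product of topoi, and the argument uses Orgogozo's constructibility theorem \cite{Org}, which rests on de Jong's alterations. We work over a henselian local base, where the family is an ordinary direct image on a punctured disc. One excision triangle then reduces what we need to the proper base change theorem (Proposition \ref{tube}).

The second step is to pass from the determinant of this local system to a character of $\pi_1(S)$. The determinant is wildly ramified in general, and in \cite{T} it is first made tame. This uses the slopes of the local Fourier transform, the Hasse--Arf theorem, the flatness of the total dimension, and a trace construction for Artin--Schreier sheaves. We observe that tameness is not needed: for \emph{any} character of the punctured disc, the values at the uniformizer $u$ along the fibers form a character of the base (Proposition \ref{symbol}).

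These two propositions are proved in Section \ref{prelim}. Section \ref{LEF} recalls Laumon's formula, and Section \ref{mr} contains the proofs of the theorems.

The following notation is used throughout.
\begin{itemize}
\item $G_k$ is the absolute Galois group of $k$, and $\Frob$ is the geometric Frobenius. Characters are continuous, and are identified with classes in $H^1$.
\item For a finite separable extension $k'/k$, the transfer is $\tr_{k'/k}\colon G_k^{ab}\to G_{k'}^{ab}$, and $\delta_{k'/k}$ is the sign of the action of $G_k$ on $G_k/G_{k'}$.
\item $S_{(s)}$ is the henselization at a point $s$, or the strict henselization if $s$ is a geometric point.
\item Pull-backs of complexes and base changes of morphisms often keep their names.
\end{itemize}

\section{Preliminaries on Henselizations}\label{prelim}

Let $h\colon W\to B$ be a morphism of finite type of noetherian schemes, and let $M\in\Dctf(W,\Lambda)$. Universal local acyclicity of $h$ relatively to $M$ means the following: for every strictly local $B$-scheme $T$ and every geometric point $v\colon V\to T$, the map $M\to Rv_*v^*M$ on $W_T$ is an isomorphism along the closed fiber. By passage to the limit, it suffices to test noetherian $T$.

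We use one standard consequence of this condition (\cite[Theorem 7.6.9]{Fu}, cf.\ \cite{Ill}). For every quasi-compact and quasi-separated $v\colon V\to B$ and every $L\in D^+(V,\Lambda)$, the canonical map
\begin{equation}\label{LA}
M\otimes^Lh^*Rv_*L\longrightarrow Rv_*(v^*M\otimes^Lh^*L)
\end{equation}
on $W$ is an isomorphism. (The strong local acyclicity required there is automatic for $h$ of finite type, because Milnor fibers have finite cohomological dimension.)

\subsection{Calculation of the cohomology of Milnor tubes}

Suppose that $W$ and $B$ are affine, and let $Z\subset W$ be a closed subscheme finite over $B$. Let $T$ be a noetherian henselian local $B$-scheme with closed point $b$. Write $\hens WT$ for the henselization of the affine scheme $W_T$ along $Z_T$. It is functorial for all $B$-morphisms $T'\to T$, local or not. Since $Z_T$ is a finite disjoint union of henselian local schemes, $\hens WT$ is simply the disjoint union of the henselizations of $W_T$ at the points of $Z_b$. Put
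\[
\cC(M,T)=R(\hens WT\to T)_*M\ \in D^+(T,\Lambda).
\]

The next proposition takes the place of \cite[Proposition 2.8]{Sai} and \cite[Proposition 2.8]{T}. The idea of separating $Z$ from the boundary of a compactification goes back to Deligne; it is used for base change in \cite[Proposition 6.1]{Org}.

\begin{pr}\label{tube}
Assume that $h$ is universally locally acyclic relatively to $M$ outside $Z$.
\begin{enumerate}
\item The stalks of $\cC(M,T)$ are perfect complexes.
\item Let $T'\to T$ be a morphism of noetherian henselian local $B$-schemes. Assume either {\rm (a)} that it is local, or {\rm (b)} that $M$ vanishes on the closed fibers of both $W_T$ and $W_{T'}$. Then $\cC(M,T)|_{T'}\to\cC(M,T')$ is an isomorphism.
\item The cohomology sheaves of $\cC(M,T)$ are locally constant on the open subscheme $T^\circ=T\setminus h(Z_T)$.
\end{enumerate}
\end{pr}

\begin{proof}
The strict henselization of $T$ is a limit of finite \'etale covers, so passing to it commutes with the formation of $\hens WT$ and of $\cC(M,T)$. Moreover $T'\to T$ lifts to the strict henselizations. We may therefore assume that $T$ and $T'$ are strictly local. For any morphism $v\colon V\to T$ from a strictly local scheme, not necessarily noetherian, put
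\[
C(T,V)=R\Gamma(\hens WT\times_TV,M).
\]
The stalk of $\cC(M,T)$ at a geometric point $y$ is $C(T,T_{(y)})$.

Embed $W$ as an open subscheme of a projective $B$-scheme $\overline W$, with boundary $H$, and extend $M$ by zero. Being finite over $B$, the subscheme $Z$ is closed in $\overline W$. Thus the complement of $e\colon W\setminus Z\to\overline W$ is the disjoint union of the closed subsets $Z$ and $H$. For the complex $N=Rv_*v^*M$ on $\overline W_T$, we get a distinguished triangle
\begin{equation}\label{triangle}
R\Gamma(\overline W_T,e_!e^*N)\to R\Gamma(\overline W_T,N)\to R\Gamma(Z_T,N)\oplus R\Gamma(H_T,N)\to.
\end{equation}
We compute its terms.
\begin{enumerate}
\item[(i)] We have $(Rv_*\Lambda)_b=R\Gamma(V,\Lambda)=\Lambda$, so $M\to N$ is an isomorphism on $(W\setminus Z)_b$ by \eqref{LA}. By proper base change, the first term is $R\Gamma(\overline W_T,e_!e^*M)=R\Gamma_c((W\setminus Z)_b,M)$.
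\item[(ii)] Again by proper base change, the second term is $R\Gamma(\overline W_V,M)=R\Gamma_c(W_{v_0},M)$, where $v_0$ is the closed point of $V$.
\item[(iii)] Both $Z_T$ and $\hens WT$ are disjoint unions of strictly local schemes, with the same closed points. Hence $R\Gamma(Z_T,N)=R\Gamma(\hens WT,N)$. This is $C(T,V)$, because $\hens WT$ is a limit of affine \'etale $W_T$-schemes.
\end{enumerate}

1. The complexes in (i) and (ii) are perfect \cite[XVII, 5.2.10, 5.3.6]{SGA4}. So is the third term of \eqref{triangle}, and so is its direct summand $C(T,V)$.

2. Let $V'$ be a strictly local $T'$-scheme and let $V'\to V$ be a \emph{local} morphism over $T'\to T$. Pull-back maps the triangle \eqref{triangle} for $(T,V)$ to the one for $(T',V')$. The map on the second terms is an isomorphism by (ii). The map on the first terms is an isomorphism by (i): in case (a) it is induced by an extension of separably closed fields, and in case (b) both terms are zero. Hence the map on the third terms is an isomorphism. It is the direct sum of a map for $Z$ and a map for $H$, so
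\begin{equation}\label{invariance}
C(T,V)\xrightarrow{\ \cong\ }C(T',V').
\end{equation}
Now take for $V'$ and $V$ the strict henselizations of $T'$ and $T$ at a geometric point of $T'$.

3. Let $y$ be a geometric point of $T^\circ$, and let $y'\to T_{(y)}$ be the spectrum of an algebraic closure of a residue field. Let $V$ be the normalization of $T_{(y)}$ in $y'$. It is irreducible and integral over a henselian local scheme, so $V$ and $V\to T_{(y)}$ are local. It is normal with algebraically closed function field, so all its local rings are strictly henselian and $R(y'\to V)_*\Lambda=\Lambda$. Consider the commutative square
\[
\begin{CD}
C(T,T_{(y)})@>>>C(T,T_{(y')})\\
@VVV@VVV\\
C(T,V)@>>>C(T,y').
\end{CD}
\]
The vertical maps are isomorphisms by \eqref{invariance} with $T'=T$. Since \eqref{LA} holds on all of $W_{T^\circ}$, the morphisms $V\to T^\circ$ and $y'\to T^\circ$ give the same complex $Rv_*v^*M$ on $W_{T^\circ}$. Taking its cohomology on $\hens WT\times_TT^\circ$, we see that the lower map is an isomorphism. Hence so is the upper one.

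Thus the cohomology sheaves have finite stalks and bijective cospecialization maps on $T^\circ$. Such a sheaf on a noetherian scheme is locally constant. Indeed, extend the germs at one point to sections on a connected \'etale neighborhood. The set of points at which these sections map bijectively onto the stalk is stable under specialization and generization, so it is the whole neighborhood.
\end{proof}

By 1 and 3, the complex $\cC(M,T)|_{T^\circ}$ is \'etale locally a constant perfect complex. It therefore has a determinant in $H^1(T^\circ,\Lambda^\times)$, whose formation commutes with pull-back \cite{KM}.

\subsection{Symbols for characters of a punctured disc}

Let $A$ be a finite abelian group, and let $E$ be a henselian discrete valuation field with perfect residue field $k$. A character $\chi\colon G_E\to A$ and an element $a\in E^\times$ have a symbol $\chi_{[a]}\colon G_k\to A$ (\cite[XII.3, XIV.1]{Se}, \cite[4.2]{Y3}). By definition, for each $\lambda\colon A\to\mathbb Q/\mathbb Z$, the character $\lambda\circ\chi_{[a]}$ is the image of the cyclic algebra $(\lambda\circ\chi,a)$ under the residue map $\mathrm{Br}(E)\to H^1(k,\mathbb Q/\mathbb Z)$.

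The symbol is bimultiplicative and functorial in $A$, and $\chi_{[a]}=\chi^{\mathrm{ord}(a)}$ for unramified $\chi$. For finite $k$, the element $\chi_{[a]}(\Frob_k)$ is the value of $\chi$ at $a$ under the Artin map sending uniformizers to geometric Frobenius elements.

For a noetherian henselian local scheme $S=\Spec R$, let $D_S=\Spec R\{u\}$ be the henselization of $\Spec R[u]$ along $u=0$, and let $D_S^*\subset D_S$ be the open subscheme $u\ne0$. As above, $D_S$ is henselian local, and it is functorial for all morphisms $S'\to S$ of such schemes. We write $D_k$ when $S=\Spec k$.

\begin{lm}\label{rules}
Let $k$ be perfect, write $D_k^*=\Spec E$, and let $\chi\colon G_E\to A$ be a character.
\begin{enumerate}
\item If $\chi$ becomes unramified over $E'=E(\sqrt[n]{-u})$, where $p\nmid n$, then $\chi_{[u]}$ is the character of $G_k$ defined by $\chi|_{G_{E'}}$.
\item If $\chi$ comes from a class in $H^1(\mathbb P^1_k\setminus\{0\},A)$ which is trivial at $\infty$, then $\chi_{[u]}=1$.
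\item For a finite extension $k'/k$ and a character $\chi'$ of $G_{Ek'}$, we have $(\chi'\circ\tr_{Ek'/E})_{[u]}=\chi'_{[u]}\circ\tr_{k'/k}$.
\end{enumerate}
\end{lm}

\begin{proof}
Residues commute with corestriction, which on $H^1$ is composition with the transfer. The projection formula then gives 3. It also gives 1, since $E'/E$ is totally ramified and $u$ is the norm of the uniformizer $-\sqrt[n]{-u}$.

In 2, the class $(\lambda\circ\chi,u)\in\mathrm{Br}(k(u))$ has zero residue at the closed points of $\mathbb G_m$, where $\chi$ is unramified and $u$ is a unit. It has zero residue at $\infty$, where $\chi$ is trivial. By Faddeev's reciprocity law, the corestrictions to $k$ of all its residues add up to zero \cite[\S6.4]{GS}. So the residue at $0$ vanishes too.
\end{proof}

The proof of the next proposition uses the splitting of a Laurent series into its regular and polar parts, familiar over a field from \cite{Ka}.

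\begin{pr}\label{symbol}
Let $S$ be noetherian henselian local, and let $\chi\in H^1(D_S^*,A)$. There is a class $\rho\in H^1(S,A)$ such that, for every perfect point $\xi\colon\Spec k\to S$,
\[
\xi^*\rho=(\chi|_{D_k^*})_{[u]}.
\]
\end{pr}

\begin{proof}
It suffices to write $\chi=\chi_0\chi_1$, where $\chi_0$ extends to $D_S$ and $(\chi_1|_{D_k^*})_{[u]}=1$ for all $\xi$. The restriction of $\chi_0$ to $u=0$ is then the required $\rho$. Decomposing $A$, we are left with two cases.

Suppose that the order $n$ of $A$ is prime to $p$. Relative purity for the zero section of $\A^1_S$ \cite[XVI, 3.7]{SGA4} gives an exact sequence
\[
H^1(D_S,A)\to H^1(D_S^*,A)\to\mathrm{Hom}_S(\mu_n,A).
\]
The last map has a section, which sends $\phi$ to the push-out by $\phi$ of the $\mu_n$-torsor of $n$-th roots of $-u$. So we can take $\chi_1$ to be such a push-out, and Lemma \ref{rules}.1 applies.

Suppose that $A=\mathbb Z/p^n$. Since $D_S^*$ is affine, $\chi$ is the Artin--Schreier--Witt class of a Witt vector $w\in\mathbb W_n(R\{u\}[u^{-1}])$. We have $R\{u\}[u^{-1}]=R\{u\}\oplus u^{-1}R[u^{-1}]$, and it follows that
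\[
w=w_0+w_1,\qquad w_0\in\mathbb W_n(R\{u\}),\quad w_1\in\mathbb W_n(u^{-1}R[u^{-1}]).
\]
To see this, subtract from $w$ the Teichm\"uller lifts of the two parts of its first coordinate. The remainder is the Verschiebung of a vector of length $n-1$, and we conclude by induction. Take for $\chi_i$ the class of $w_i$. Then Lemma \ref{rules}.2 applies to $\chi_1$.
\end{proof}

\section{Local Epsilon Factors (cf.\ \cite{Lau}, \cite{Y2}, \cite{Y3})}\label{LEF}

Let $\cL$ be the extension by zero to $\A^2=\Spec\F_p[x,u]$ of the Artin--Schreier sheaf $\cL_\psi(x/u)$ on $u\neq0$.

\begin{thm}[{Katz--Laumon \cite{KL}, \cite[Th\'eor\`eme 1.3.1.2]{Lau}}]\label{KL}
The projection $u\colon\A^2\to\A^1$ is universally locally acyclic relatively to $\cL$.
\end{thm}

Let $k$ be a perfect field. Let $T_k$ and $Q_k$ be the henselizations of $\Spec k[x]$ and $\Spec k[x,u]$ at the origin, with projections $p_1\colon Q_k\to T_k$ and $p_2\colon Q_k\to D_k$. For $N\in D^+(T_k,\Lambda)$, put
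\[
\mathfrak F(N)=Rp_{2*}(p_1^*N\otimes\cL)[1]\,|_{D_k^*}.
\]
Its geometric stalk is the shifted complex of nearby cycles of $p_1^*N\otimes\cL$ at the origin. Since $\cL$ vanishes on $u=0$, Theorem \ref{KL} gives
\begin{equation}\label{constant}
\mathfrak F(N)=0\quad\text{if $N$ is pulled back from $\Dctf(\Spec k,\Lambda)$.}
\end{equation}
Let $\eta$ be the generic point of $T_k$. The local Fourier transform of $\cV\in\Dctf(\eta,\Lambda)$ is $F^{(0,\infty)}(\cV)=\mathfrak F(\cV_!)$, where $\cV_!$ is the extension by zero. It lies in $\Dctf(D_k^*,\Lambda)$. We put
\begin{equation}\label{laumon}
\tilde\varepsilon_0(T_k,\cV,dx)=\bigl(\det F^{(0,\infty)}(\cV)\bigr)_{[u]}\colon G_k\to\Lambda^\times.
\end{equation}

\begin{thm}[{\cite[Th\'eor\`emes 2.4.3, 3.5.1.1]{Lau}, \cite[Proposition 8.3]{Y2}}]\label{LY}
\mbox{}
\begin{enumerate}
\item The rank of $F^{(0,\infty)}(\cV)$ is $\dt\cV$.
\item If $k$ is finite, then $\tilde\varepsilon_0(T_k,\cV,dx)(\Frob_k)=(-1)^{\dt\cV}\varepsilon_0(T_k,\cV,dx)$.
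\end{enumerate}
\end{thm}

Laumon states 1 for $\ell$-adic coefficients. The torsion case follows, since both sides are additive and invariant under change of coefficients, and a representation of a finite group in characteristic $\ell$ lifts virtually to characteristic zero.

\begin{rmk}\label{convention}
For infinite $k$, we use \eqref{laumon} as the definition of the local epsilon factor. This is the convention of \cite[Remark 3.10]{T}; the tame symbol used there is $\chi_{[u]}$, by Lemma \ref{rules}.1. The agreement of \eqref{laumon} with the other constructions concerns a single trait, and is not used in the proofs below. See \cite[Theorem 3.9]{T} for the character of Yasuda \cite{Y3}, and \cite[Section 11]{Gui} for that of Guignard.
\end{rmk}

\section{Main Results}\label{mr}

Fix a family of isolated singularities \eqref{family} over a noetherian scheme $S$. Let $\xi\colon\Spec k\to S$ be a perfect point. For $z\in Z_\xi$, the uniformizer $x=t-t(f(z))$ identifies $(Y_{\xi,(z)},dt)$ with $(T_{k(z)},dx)$. Define a character of $G_k$ by
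\begin{equation}\label{eps}
\varepsilon_\xi=\prod_{z\in Z_\xi}\delta_{k(z)/k}^{\,n_z}\cdot\bigl(\tilde\varepsilon_0(Y_{\xi,(z)},\Phi_z,dt)\circ\tr_{k(z)/k}\bigr).
\end{equation}
Since $t$ is \'etale, replacing $f$ by $t\circ f$ changes neither the hypotheses nor $\varepsilon_\xi$. So we take $Y=\A^1_S$ and regard $f$ as a function.

In the next two lemmas, $S=\Spec R$ and $X$ are affine. Put
\[
B=\Spec R[u],\qquad W=X\times_SB,\qquad M=K\otimes(f\times\mathrm{id})^*\cL,
\]
and embed $Z$ in $W$ by $u=0$. The lemmas correspond to \cite[Lemma 4.3, Theorem 4.5.2]{T}.

\begin{lm}\label{acyclic}
The projection $W\to B$ is universally locally acyclic relatively to $M$ outside $Z$.
\end{lm}

\begin{proof}
The complement of $Z$ is covered by the open subsets $\{u\neq0\}$ and $(X\setminus Z)\times_SB$. On the first, $\cL$ is locally free of rank one, and we use the acyclicity of $X\to S$.

For the second, let $v\colon V\to T$ be a geometric point of a noetherian strictly local $B$-scheme. Apply \eqref{LA} to $f\colon(X\setminus Z)_T\to\A^1_T$, to $v\colon\A^1_V\to\A^1_T$ and to $L=v^*\cL$. It identifies the map $M\to Rv_*v^*M$ on $(X\setminus Z)_T$ with
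\[
K\otimes^Lf^*\cL\to K\otimes^Lf^*Rv_*v^*\cL.
\]
This is an isomorphism along the closed fiber by Theorem \ref{KL}.
\end{proof}

\begin{lm}\label{fiber}
For every perfect point $\xi\colon\Spec k\to S$, we have
\begin{equation}\label{stationary}
\cC(M,D_k)[1]\,|_{D_k^*}\cong\bigoplus_{z\in Z_\xi}\mathrm{Ind}_z\bigl(F^{(0,\infty)}(\Phi_z)\otimes\cL_\psi(f(z)/u)\bigr),
\end{equation}
where $\mathrm{Ind}_z$ is the direct image by $D^*_{k(z)}\to D_k^*$. The determinant $\chi$ of this complex satisfies $\chi_{[u]}=\varepsilon_\xi$.
\end{lm}

\begin{proof}
Both sides depend only on the fiber at $\xi$, so let $S=\Spec k$. The scheme $\hens W{D_k}$ is the disjoint union of the henselizations $W_{(z)}$ for $z\in Z$. Each $W_{(z)}$ is also the henselization of $W_{k(z)}$ at the rational point defined by $z$, and maps to $D_k$ through $D_{k(z)}$. To prove \eqref{stationary}, we may thus assume that $Z$ has a single point $z$, which is rational. The factor $\cL_\psi(f(z)/u)$ of
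\[
\cL_\psi(f/u)=\cL_\psi((f-f(z))/u)\otimes\cL_\psi(f(z)/u)
\]
comes from $D_k^*$, so we may also assume that $f(z)=0$.

Apply Proposition \ref{tube} to $f\colon X\to\A^1_k$ and $K$. Put $N=\cC(K,T_k)$, the direct image of $K$ by $X_{(z)}\to T_k$. The morphism $p_1\colon Q_k\to T_k$ is local and $\hens X{Q_k}=W_{(z)}$. By case (a) of Proposition \ref{tube}.2, the direct image of $K$ by $W_{(z)}\to Q_k$ is $p_1^*N$. As $\cL$ is locally free on $u\ne0$, the projection formula gives
\[
\cC(M,D_k)[1]\,|_{D_k^*}\cong\mathfrak F(N).
\]
Let $\sigma\colon T_k\to\Spec k$ be the structure map. We have $R\sigma_*N=K|_z$. The adjunction map $\sigma^*(K|_z)\to N$ is an isomorphism at the closed point, and at the geometric generic point it is $K_z\to R\Psi_f(K)_z$. Its cone is therefore $(\Phi_z)_!$. By \eqref{constant}, we get $\mathfrak F(N)\cong F^{(0,\infty)}(\Phi_z)$, which proves \eqref{stationary}.

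Now use the formula $\det\mathrm{Ind}(P)=\delta^{\rk P}\cdot(\det P\circ\tr)$ for induced representations \cite[Proposition 1.2]{Del}. With Theorem \ref{LY}.1, it gives
\[
\chi=\prod_{z\in Z_\xi}\delta_{k(z)/k}^{\,n_z}\cdot\Bigl(\bigl(\det F^{(0,\infty)}(\Phi_z)\cdot\cL_\psi(f(z)/u)^{n_z}\bigr)\circ\tr\Bigr).
\]
The symbol at $u$ fixes the unramified characters $\delta_{k(z)/k}$. It commutes with the transfer by Lemma \ref{rules}.3, and is trivial on $\cL_\psi(f(z)/u)$ by Lemma \ref{rules}.2. Hence $\chi_{[u]}=\varepsilon_\xi$ by \eqref{laumon}.
\end{proof}

We return to an arbitrary $X$. The local case needs no normality.

\begin{pr}\label{local}
If $S$ is henselian local, there is a class $\rho\in H^1(S,\Lambda^\times)$ with $\xi^*\rho=\varepsilon_\xi$ for every perfect point $\xi$ of $S$.
\end{pr}

\begin{proof}
The scheme $Z$ is a finite disjoint union of local schemes $Z_i$. Choose an affine open neighborhood $X_i\subset X$ of the closed point of $Z_i$ which meets no other $Z_j$. It contains $Z_i$. Replacing $X$ by $\coprod X_i$, we may assume that $X$ is affine.

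By Lemma \ref{acyclic} and parts 1 and 3 of Proposition \ref{tube}, the complex $\cC(M,D_S)[1]|_{D_S^*}$ has a determinant $\chi\in H^1(D_S^*,\Lambda^\times)$. Let $\xi\colon\Spec k\to S$ be a perfect point. The closed points of $D_S$ and $D_k$ both lie over $u=0$, where $M$ vanishes. By case (b) of Proposition \ref{tube}.2, we have $\cC(M,D_S)|_{D_k}\cong\cC(M,D_k)$. Lemma \ref{fiber} now gives $(\chi|_{D_k^*})_{[u]}=\varepsilon_\xi$, and Proposition \ref{symbol} provides $\rho$.
\end{proof}

\begin{thm}\label{main}
Let $S$ be a connected normal noetherian $\F_p$-scheme, with a family of isolated singularities \eqref{family}. There is a unique character
\[
\rho_t\colon\pi_1^{ab}(S)\to\Lambda^\times
\]
such that $\xi^*\rho_t=\varepsilon_\xi$ for every perfect point $\xi$ of $S$. Its formation commutes with any base change $S'\to S$: the pull-back of $\rho_t$ has the same property for the induced family over $S'$.
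\end{thm}

\begin{proof}
Let $\zeta$ be the spectrum of the perfect closure of the function field $k(S)$, and regard $\varepsilon_\zeta$ as a character of $G_{k(S)}$. Since $S$ is normal, $G_{k(S)}\to\pi_1(S)$ is surjective. This gives the uniqueness.

Let $s\in S$. The henselization $S_{(s)}$ is normal and integral; let $\zeta_s$ be the spectrum of the perfect closure of its function field. Proposition \ref{local} gives a class $\rho_s$ on $S_{(s)}$. The same proposition, applied over the base $\zeta$, gives the first equality in
\[
\varepsilon_\zeta|_{\zeta_s}=\varepsilon_{\zeta_s}=\rho_s|_{\zeta_s}.
\]
Normalization commutes with henselization. So the normalization of $S$ in the finite extension cut out by $\varepsilon_\zeta$ is \'etale over $s$. As $s$ is arbitrary, $\varepsilon_\zeta$ factors through a character $\rho_t$ of $\pi_1(S)$.

The classes $\rho_t|_{S_{(s)}}$ and $\rho_s$ agree on $\zeta_s$, hence are equal. Every perfect point $\xi$ factors through some $S_{(s)}$, so $\xi^*\rho_t=\varepsilon_\xi$. The last assertion holds because $\varepsilon_\xi$ depends only on the fiber of the family at $\xi$.
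\end{proof}

\begin{rmk}
Theorem \ref{main} is part 2 of \cite[Theorem 4.8]{T}. Part 1 there is the intermediate tameness statement that we have avoided. Part 3 compares two coordinates $t,t'$ over a perfect field. For Yasuda's characters it follows by applying, to each factor of \eqref{eps}, the identity $\tilde\varepsilon_0(T,\cV,a\omega)=(\det\cV)_{[a]}\,\tilde\varepsilon_0(T,\cV,\omega)$ of \cite[4.12.(5)]{Y3}, with the unit $a=dt'/dt$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{mainintro}]
Let $s$ be a closed point, let $z\in Z_s$, and put $d=[k(z):k(s)]$. We have $\delta_{k(z)/k(s)}(\Frob_s)=(-1)^{d-1}$ and $\tr_{k(z)/k(s)}(\Frob_s)=\Frob_z$. By Theorem \ref{LY}.2, the factor of \eqref{eps} at $z$ sends $\Frob_s$ to
\[
(-1)^{(d-1)n_z}(-1)^{n_z}\varepsilon_0(Y_{s,(z)},\Phi_z,dt).
\]
So the character of Theorem \ref{main} has the required values. They determine it by the Chebotarev density theorem.
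\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
If $\omega=dt$ on all of $Y$, apply Theorem \ref{mainintro} with $X=Y$, $f=\mathrm{id}$ and $K=j_!\cF$. Here $\Phi_z$ is the restriction of $\cF$ to the generic point of $Y_{s,(z)}$.

In general, let $s\in S$. Over $S_{(s)}$, the scheme $Z$ splits into local pieces, each lying in an open subset on which $\omega$ has the form $dt$. This splitting spreads out to a connected \'etale neighborhood $(S',s')$ of $s$ with $k(s')=k(s)$. Replacing $Y_{S'}$ by a disjoint union of neighborhoods of the pieces, we get the required character $\rho_{S'}$ over $S'$ from the first case.

For the generic point we may take $S'$ to be an open subset $S_0\subset S$. By base change and the Chebotarev density theorem, $\rho_{S_0}$ agrees with each $\rho_{S'}$ on $S_0\times_SS'$. Hence $\rho_{S_0}$ is unramified on $S$. Its extension to $S$ restricts to each $\rho_{S'}$, and so has the required value at every closed point.
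\end{proof}

\end{document}
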